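\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,microtype}
\usepackage[hmargin=1.02in,vmargin=0.91in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\bH}{\mathbf H}
\newcommand{\tH}{\widetilde H}
\newcommand{\tA}{\widetilde A}
\newcommand{\Dt}{\frac{\mathrm d}{\mathrm d\tau}}
\DeclareMathOperator{\sech}{sech}
\allowdisplaybreaks[3]
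\title[Sharp decay rates toward a composite wave]{Sharp Decay Rates toward a
Rarefaction--Contact--Shock Composite Wave for the One-Dimensional
Navier--Stokes--Fourier Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study the one-dimensional compressible Navier--Stokes--Fourier
equations near the superposition of a rarefaction wave, a viscous
contact wave and a shifted viscous shock. The waves are weak, with no
relation among their strengths, and the initial perturbation is small
in $H^1(\R)$. We prove that the uniform norm of the perturbation and
the shift velocity are at most $C(1+t)^{-1/4}$, with $C$ independent of
the strengths. For each solution they are $o(t^{-1/4})$, and no better
rate holds in this class. If the initial perturbation is also
integrable and the rarefaction wave is nontrivial, the uniform norm
has the exact order $t^{-1/2}\log t$. The proof uses a viscous
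Hamilton--Jacobi equation for each acoustic field.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the large-time behavior of a viscous
heat-conducting ideal gas on the line. In Lagrangian coordinates, the
specific volume $v>0$, the velocity $u$ and the temperature $\theta>0$
solve
\begin{equation}\label{eq:nsf}
 \begin{cases}
 v_t-u_x=0,\\
 u_t+p_x=\mu(\frac{u_x}{v})_x,\\
 E_t+(pu)_x=(\frac{\kappa\theta_x+\mu uu_x}{v})_x,
 \end{cases}
 \qquad p=\frac{R\theta}{v},\quad E=c_v\theta+\frac{u^2}{2},
\end{equation}
with positive constants $R,c_v,\mu,\kappa$. Put $c_p=c_v+R$ and
$q=(v,u,\theta)$. The initial datum $q_0$ has limits $q_\pm$ at
$\pm\infty$.

We take end states whose Euler Riemann solution contains three waves.
A $1$-rarefaction joins $q_-$ to $q_*$, a contact discontinuity joins
$q_*$ to $q^*$, and a Lax $3$-shock of speed $\sigma$ joins $q^*$ to
$q_+$. Their strengths are
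\[
 \delta_R=|v_*-v_-|\ge0,\qquad \delta_C=|v^*-v_*|\ge0,\qquad
 \delta_S=v_+-v^*>0.
\]
Let $q^R$, $q^C$, $q^S$ and $X$ be the smooth rarefaction wave, the
viscous contact wave, the viscous shock and the shift of~\cite{KVW}.
They are recalled in Section~\ref{sec:prelim}. The composite wave and
the perturbation are
\[
 \bar q=q^R(t,x)+q^C(t,x)+q^S(x-\sigma t-X(t))-q_*-q^*,\qquad
 Z=(\phi,\psi,\zeta)=q-\bar q,\qquad Z_0=Z(0).
\]

For a single wave, several decay rates are known. Weak shocks with
$L^1\cap H^3$ perturbations are treated in~\cite{MZ}. Chen and
Wang~\cite{CW} obtained the rate $o(t^{-1/4})$ for small $H^2$
perturbations of a fixed weak shock, and showed that the exponent is
sharp for a uniform bound. For a viscous contact wave, the rate
$t^{-1/2}$ is proved in~\cite{LWX} and, for large integrable
perturbations, in~\cite{LL}. For a rarefaction wave of the isentropic
system with $H^2$ data, \cite{HHLX} gives $t^{-1/6}$ in the uniform
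norm. For rarefaction waves of systems with identity viscosity,
\cite{HHLX2} gives the heat-equation rates in $L^p$ for integers
$p\ge3$. Szepessy and Zumbrun~\cite{SZ} studied localized perturbations
of rarefaction waves for strictly parabolic systems and found error
waves of logarithmically growing mass; see also~\cite{LY}.

For the composite wave, Kang, Vasseur and Wang~\cite{KVW} proved that
$\|Z(t)\|_\infty\to0$ when the three strengths and $\|Z_0\|_{H^1}$ are
small. Chen~\cite{Chen} then proved
$\|Z(t)\|_\infty\le C_S(1+t)^{-1/12}$. The exponent in~\cite{Chen}
improves to $\frac16$ away from the contact wave, and to $\frac14$ near
the shock or in an $L^4$ time average. That result requires $H^2$ data.
Its constants depend on the shock, and so do the admissible sizes of
$\delta_R$, $\delta_C$ and $Z_0$.

We obtain the optimal rate on the whole line in the full range
of~\cite{KVW}, and also the optimal rate for integrable perturbations.
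The only stability result used is the energy estimate of~\cite{KVW}.
The main step improves a bound $|Z|\le m$ on a time interval by a
fixed factor at the final time.
\begin{enumerate}
\item We change the spatial coordinate so that the primitive of an
acoustic component solves a viscous Hamilton--Jacobi equation. The
other two fields enter through the flux of the relative entropy. A
one-sided inequality of Oleinik type~\cite{Ol}, proved by the adjoint
method~\cite{Ev}, shows that the averages at scale $m^{-1}$ are small.
\item We pass from averages to point values with Gaussians centered on
characteristics, as in the pointwise method~\cite{Liu,SZ}. Liouville
theorems handle the unit scale and the shock layer. Time intervals of
length $m^{-2}$ are used for a similar purpose in~\cite{LL}.
\item For $H^1$ data we start from a time of small dissipation, as
in~\cite{CW}. For integrable data we start from a logarithmic bound on
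the primitive of the perturbation. The matching lower bound comes from
the entropy produced in the rarefaction fan.
\end{enumerate}
As in~\cite{CW,HHLX,HHLX2}, the coupling between different fields is
controlled by the separation of their speeds.

\begin{theorem}\label{thm:H1}
Fix $q_+$ and the physical parameters. There are $\eps_0,C>0$,
depending only on these, such that if
\begin{equation}\label{eq:small}
 \|Z_0\|_{H^1}+\delta_R+\delta_C+\delta_S<\eps_0,
\end{equation}
then the global solution of \eqref{eq:nsf} satisfies
\begin{gather}
 \|Z(t)\|_{L^\infty(\R)}+|\dot X(t)|\le C(1+t)^{-\frac14}
 \qquad(t\ge0),\label{eq:rate}\\
 \lim_{t\to\infty}t^{\frac14}
 \big(\|Z(t)\|_{L^\infty(\R)}+|\dot X(t)|\big)=0.\label{eq:little}
\end{gather}
Conversely, let $\delta_R+\delta_C+\delta_S<\eps_0$ and let
$\varrho(t)>0$ tend to zero. There is $Z_0$, arbitrarily small in any
prescribed $H^j(\R)$, for which
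$\limsup_{t\to\infty}t^{1/4}\|Z(t)\|_\infty/\varrho(t)=\infty$.
\end{theorem}

\begin{theorem}\label{thm:L1}
Assume \eqref{eq:small} and $\sup_x|\int_0^xZ_0(y)\dd y|<\infty$. This
holds if $Z_0\in L^1(\R)$, with no restriction on $\|Z_0\|_1$. If
$\delta_R>0$, there is $K>0$, depending on the waves and on $Z_0$, such
that
\begin{equation}\label{eq:log}
 K^{-1}\frac{\log t}{\sqrt t}\le\|Z(t)\|_\infty
 \le\|Z(t)\|_\infty+|\dot X(t)|\le K\frac{\log t}{\sqrt t}
 \qquad(t\ge K).
\end{equation}
If $\delta_R=0$, then $\|Z(t)\|_\infty+|\dot X(t)|\le K(1+t)^{-1/2}$.
\end{theorem}

\begin{remark}
The self-similar rarefaction wave differs from $q^R$ by at most
$Ct^{-1}\log(2+t)$ for $t\ge1$; see~\cite[Section~5.3]{Chen}. Both
theorems therefore hold with it in place of $q^R$. The lower bound in
\eqref{eq:log} holds even for $Z_0=0$, and it is attained in
$|x|\le K\sqrt t$. The constants $\eps_0$ and $C$ come from a
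compactness argument and are not explicit. We do not determine the rate
for $Z_0\in L^p$ with $1<p<2$.
\end{remark}

Section~\ref{sec:prelim} collects the facts about the profiles and the
energy estimate. Section~\ref{sec:kernels} gives estimates along
characteristics, and Section~\ref{sec:halving} contains the main step.
The two theorems are proved in Sections~\ref{sec:H1} and~\ref{sec:L1}.

\section{Preliminaries}\label{sec:prelim}

The constants $C,c>0$, and those implicit in $O(\cdot)$, depend only on
$q_+$ and the physical parameters. Constants $K$ may also depend on the
waves and the datum, but not on time. We write $\delta=\delta_S$ and
$\xi=x-\sigma t-X(t)$. The sign $\int$ without limits denotes
integration over $\R$, and $\iint$ also includes the time interval under
consideration. Fix a smooth $\vartheta\ge0$ supported in $[-1,1]$ with
$\int\vartheta=1$, and a smooth $0\le\chi\le1$ supported in $[-2,2]$
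with $\chi=1$ on $[-1,1]$.

\subsection{Characteristic fields}

For $U=(v,u,E)$, system \eqref{eq:nsf} reads
$U_t+F(U)_x=(B(U)U_x)_x$. The matrix $A=DF$ has the eigenvalues
$\lambda_2=0$ and $\lambda_3=-\lambda_1=(c_pp/(c_vv))^{1/2}$. Set
$c_+=\lambda_3(U_+)$. Let $l_i,r_i$ be dual left and right
eigenvectors, with $l_2=(p,-u,1)$. The diffusion coefficients
$\nu_i=l_iBr_i$ are
\[
 \nu_2=\frac{\kappa}{c_pv},\qquad
 \nu_1=\nu_3=\frac1{2v}\Big(\mu+\frac{R\kappa}{c_vc_p}\Big).
\]
For $i=1,3$ we use the normalization
$l_iD^2F(r_i,r_i)=\nabla\lambda_i\cdot r_i=\nu_i$. Since
$\nu_il_i-l_iB$ annihilates $r_i$, there is a smooth row vector $n_i$
with
\begin{equation}\label{eq:n}
 n_i(A-\lambda_i)=\nu_il_i-l_iB,\qquad i=1,2,3.
\end{equation}
The entropy $\cS(q)=R\log v+c_v\log\theta$ satisfies
\begin{equation}\label{eq:production}
 \cS(q)_t-\Big(\frac{\kappa\theta_x}{v\theta}\Big)_x
 =\frac{\mu u_x^2}{v\theta}+\frac{\kappa\theta_x^2}{v\theta^2}.
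\end{equation}

\subsection{Rarefaction, contact and shock profiles}

Put $\omega_-=\lambda_1(q_-)$ and $\omega_*=\lambda_1(q_*)$. Let
$\omega(t,\cdot)$ be the value at time $1+t$ of the solution of the
inviscid Burgers equation with datum
$\frac12(\omega_*+\omega_-)+\frac12(\omega_*-\omega_-)\tanh x$. Then
$q^R$ is the point of the rarefaction curve with
$\lambda_1(q^R)=\omega$. It solves the Euler equations, and
$\cS(q^R)=\cS(q_*)$. By~\cite[Lemma~2.1]{KVW},
\[
 0\le\omega_x\le C\min\{\delta_R,(1+t)^{-1}\},\qquad
 |\omega_{xx}|\le C\omega_x,\qquad \|\omega_{xx}\|_1\le C(1+t)^{-1}.
\]
At distance $r>0$ from the fan $(1+t)[\omega_-,\omega_*]$, both $q^R_x$
and the deviation of $q^R$ from its end state are $O(\delta_Re^{-2r})$.

The contact temperature $\theta^C$ is the solution of
$\theta^C_t=\frac{\kappa p_*}{Rc_p}(\theta^C_x/\theta^C)_x$ that depends
only on $x/\sqrt{1+t}$ and has the limits $\theta_*,\theta^*$. Moreover,
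$v^C=R\theta^C/p_*$ and $u^C=u_*+\frac{\kappa}{c_p}\theta^C_x/\theta^C$.
By~\cite[Lemma~2.2]{KVW},
\[
 |\partial_x^j\theta^C|\le C_j\delta_C(1+t)^{-\frac j2}
 e^{-\frac{cx^2}{1+t}},\qquad j\ge1 .
\]

The viscous shock is normalized by $v^S(0)=\frac12(v^*+v_+)$. We write
$U^S=U(q^S)$ and $U'=(U^S)'(\xi)$.

\begin{lemma}\label{lem:shock}
For $j=1,2,3$ we have
$|\partial_\xi^jU^S|\le C\delta^{j-1}(v^S)'
\le C\delta^{j+1}e^{-c\delta|\xi|}$. With coefficients evaluated
at $U^S$,
\begin{equation}\label{eq:shock-id}
 |l_1U'|+|l_2U'|\le C\delta(v^S)',\qquad
 |(\sigma-\lambda_3)l_3U'+\nu_3(l_3U')'|\le C\delta^2(v^S)'.
\end{equation}
There are constants $k>0$ and $k_1\ne0$ such that, uniformly in
$y=\delta\xi$ as $\delta\to0$,
\begin{equation}\label{eq:burgers}
 \delta^{-1}(\lambda_3(U^S)-\sigma)-\lambda_0(y)\to0,\qquad
 \delta^{-2}U'-k_1\Omega(y)r_3(U_+)\to0.
\end{equation}
Here $\nu_0=\nu_3(U_+)$, $\lambda_0=-2\nu_0k\tanh ky$ and
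$\Omega=\frac k2\sech^2ky$.
\end{lemma}

\begin{proof}
A weak profile lies on a one-dimensional center manifold, on which the
flow is a perturbation of the Burgers profile equation~\cite{MP,Pego}.
Precisely, $U^S=\mathcal U(v^S)$ and
$(v^S)'=f(v^S)(v^S-v^*)(v_+-v^S)$, where $\mathcal U$ and $f$ are
bounded in $C^4$. As $\delta\to0$, $f$ tends to a constant $2k>0$ and
$\mathcal U'$ tends to a nonzero multiple of $r_3(U_+)$. This gives the
derivative bounds and the second limit in \eqref{eq:burgers}.

The profile equation implies $(\lambda_j-\sigma)l_jU'=l_j(BU')'$. For
$j=1,2$, this identity and its derivative give $l_jU'=O(\delta(v^S)')$
and $(l_jU')'=O(\delta^2(v^S)')$. Inserting these in the identity for
$j=3$ gives \eqref{eq:shock-id}. After division by $l_3U'$ we get
$\lambda_3-\sigma=\nu_3(v^S)''/(v^S)'+O(\delta^2)$, which gives the
first limit.
\end{proof}

\subsection{The shift and the energy estimate}

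The shift of~\cite{KVW} solves
\begin{equation}\label{eq:shift}
 \dot X=-\frac M\delta\int a(\xi)\Big[\frac{\bar p}{\bar v}(v^S)'\phi
 +(u^S)'\psi+\frac{c_v}{\bar\theta}(\theta^S)'\zeta\Big]\dd x,
 \qquad X(0)=0,
\end{equation}
where $\bar p=R\bar\theta/\bar v$. The weight $a$ and the constant $M$
are written out in~\cite[Section~3.1]{Chen}. We use only that $a\to1$
uniformly and that $M$ has a positive limit as $\delta\to0$.

\begin{proposition}[{\cite[Theorem~1.1 and Proposition~3.2]{KVW}}]
\label{prop:KVW}
For every small $\eps>0$ there is $\eps_0\in(0,\eps]$ such that, under
\eqref{eq:small}, there is a unique global solution with
$Z\in C([0,\infty);H^1)$. It satisfies $|\dot X|\le C\|Z\|_\infty$ and
\[
 \sup_{t\ge0}\|Z\|_{H^1}^2+\int_0^\infty\Big(\|Z_x\|_2^2
 +\|(\psi,\zeta)_{xx}\|_2^2+\delta|\dot X|^2
 +\int\big(v^R_x|(\phi,\zeta)|^2+(v^S)'|Z|^2\big)\dd x\Big)\dd t\le\eps^2.
\]
\end{proposition}

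From now on $\eps$ is a small number for which this inequality holds
and $\delta_R+\delta_C+\delta\le\eps$. In particular
$|\dot X|\le C\eps\le\frac\sigma2$. We work with
\[
 \bar U=U(\bar q),\qquad
 W=U-\bar U=\big(\phi,\psi,c_v\zeta+\bar u\psi+\tfrac12\psi^2\big),\qquad
 w_i=l_i(\bar U)W,
\]
so that $c|Z|\le|W|\le C|Z|$. Functions of the state written without an
argument, such as $A,B,\lambda_i,l_i,\nu_i,n_i$, are evaluated at
$\bar U$. Set $d=|W_x|+\int_{x-1}^{x+1}|W_x|$. Since
$|u^R_x|+|u^C_x|\le C(1+t)^{-1}$, Proposition~\ref{prop:KVW} gives
\begin{equation}\label{eq:energy}
 \sup_{t\ge0}\|W\|_{H^1}^2+\int_0^\infty\|d\|_2^2\dd t\le C\eps^2,\qquad
 \int_0^\infty\|W\|_\infty^4\dd t\le C\eps^4 .
\end{equation}

\subsection{Composite wave and residuals}

For a small fixed $a_0>0$, define
\[
 g_R=\frac{a_0}2e^{-a_0|\cdot|}*\omega_x,\qquad
 g_C=\frac{\delta_C}{\sqrt{1+t}}\,e^{-\frac{a_0x^2}{1+t}},\qquad
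 g_S=\delta^2\sech(a_0\delta\xi),\qquad g=g_R+g_C+g_S .
\]
An \emph{interaction term} is a derivative of one wave $q^j$, or its
majorant $g_j$, multiplied by $\bar q-q^j$ or by a derivative of
another wave. Splitting the line at $x=\pm\frac14\sigma t$ shows that
such terms are $O(\delta e^{-c\delta t}+e^{-ct})$ in $L^1\cap L^\infty$.
They are thus $O(\iota)$, where
\[
 \iota(t)=\delta e^{-c\delta t}+(1+t)^{-\frac32},\qquad
 \iota\le C(1+t)^{-1},\qquad \int_0^\infty\iota\dd t\le C .
\]
The profile bounds and $p(q^C)=p_*$ give
\begin{equation}\label{eq:coeff}
 |\bar U_x|\le Cg,\qquad
 |\bar U_t|+|\bar U_{xx}|+|\bar U_x|^2+|\partial_xl_2|
 \le C\big(g_R+g_S+(1+t)^{-\frac12}g_C\big).
\end{equation}

Apart from the terms with $\dot X$, the wave $\bar q$ solves the mass
equation. It leaves residuals $Q=(Q_1,Q_2)$ in the momentum and
temperature equations. Up to interaction terms, $Q$ consists of the
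viscous terms of $q^R$ and of
$(u^C_t-\mu(u^C_x/v^C)_x,-\mu(u^C_x)^2/v^C)$. Hence
$\|Q\|_1\le C(1+t)^{-1}$. In conservative form,
\begin{equation}\label{eq:W}
 W_t+\cF_x=\dot XU',\qquad
 \cF=F(U)-F(\bar U)-B(U)U_x+B(\bar U)\bar U_x+\cR ,
\end{equation}
where
\begin{align*}
 \cR&=\int_{-\infty}^x\big[\bar U_t+F(\bar U)_x-(B(\bar U)\bar U_x)_x
 +\dot XU'\big]\\
 &=-B(U^R)U^R_x+(0,1,u_*)\Big(\frac{\kappa\theta^C_t}{c_p\theta^C}
 -\frac{\mu u^C_x}{v^C}\Big)+O(\iota).
\end{align*}
Consequently,
\begin{equation}\label{eq:R}
 |\cR|\le Cg_0,\qquad g_0:=g_R+(1+t)^{-\frac12}g_C+\iota\le C(1+t)^{-1}.
\end{equation}
Since $a_0$ is small, \eqref{eq:coeff} and \eqref{eq:R} remain true when
their left sides are replaced by the suprema over $[x-1,x+1]$. We use
this whenever we convolve with $\vartheta$.

Define $\tA$ by $\tA W=AW+B_xW-(DB(\bar U)W)\bar U_x$. Then
\begin{equation}\label{eq:N}
 \cF=\tA W-(BW)_x+\cN,\qquad
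 \cN=F(U)-F(\bar U)-AW+O\big(|W||W_x|+g|W|^2+g_0\big).
\end{equation}

\subsection{Relative entropy}

Put $\pi=p-\bar p$, $J_1=\frac{u_x}v-\frac{\bar u_x}{\bar v}$,
$J_2=\frac{\theta_x}v-\frac{\bar\theta_x}{\bar v}$, and
\[
 \eta=\frac{\psi^2}2+R\bar\theta\Big(\frac\phi{\bar v}-\log\frac v{\bar v}\Big)
 +c_v\bar\theta\Big(\frac\zeta{\bar\theta}-\log\frac\theta{\bar\theta}\Big),
 \qquad \cJ=\pi\psi-\mu\psi J_1-\frac{\kappa\zeta}\theta J_2 .
\]
Direct computation gives
\begin{equation}\label{eq:l2}
 \begin{gathered}
 w_2-\eta=\bar\theta(\cS(q)-\cS(\bar q)),\qquad
 l_2(F(U)-F(\bar U))=\pi\psi,\\
 |\cJ-\pi\psi|+|\eta_x|\le C(|W||W_x|+g|W|^2).
 \end{gathered}
\end{equation}
Up to cubic terms,
$2\eta=\psi^2+\pi^2/\lambda_3^2+w_2^2/(c_p\bar\theta)$. To first order,
$w_1$ and $w_3$ are multiples of $\psi-\pi/\lambda_3$ and
$\psi+\pi/\lambda_3$. Therefore
\begin{equation}\label{eq:sign}
 \eta-\frac{\pi\psi}{\lambda_i}\ge c\sum_{j\ne i}w_j^2-C|W|^3,
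 \qquad i=1,3 .
\end{equation}

\begin{lemma}\label{lem:entropy}
On every time interval, $\cH=\eta_t+\cJ_x$ satisfies
\[
 \iint|\cH|\le C\eps+C\iint(1+t)^{-\frac12}g_C|W|^2
 \le C\eps+C\Big(\int\|W\|_\infty^3\dd t\Big)^{\frac23}.
\]
\end{lemma}

\begin{proof}
The perturbation equations are $\phi_t-\psi_x=\dot X(v^S)'$ and
\begin{align*}
 \psi_t+\pi_x&=\mu J_{1,x}+\dot X(u^S)'-Q_1,\\
 c_v\zeta_t+p\psi_x+\pi\bar u_x&=\kappa J_{2,x}
 +\mu\Big(\frac{u_x^2}v-\frac{\bar u_x^2}{\bar v}\Big)
 +c_v\dot X(\theta^S)'-Q_2 .
\end{align*}
Multiply them by $R\bar\theta(\frac1{\bar v}-\frac1v)$, $\psi$ and
$\frac\zeta\theta$. Since
$R\bar\theta(\frac1{\bar v}-\frac1v)-\frac{p\zeta}\theta=-\pi$, we obtain
\[
 |\cH|\le C\big[|Z_x|^2
 +(|\bar u_x|+|\bar q_t|+|\bar q_x|^2)|(\phi,\zeta)|^2
 +(|\dot X|(v^S)'+|Q|)|Z|\big].
\]
The contact part of the middle term is at most
$C(1+t)^{-1/2}g_C|W|^2$. By \eqref{eq:energy} and H\"older's
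inequality, $\int\|Q\|_1\|Z\|_\infty\dd t\le C\eps$. All other terms are
controlled by Proposition~\ref{prop:KVW}. The second bound follows from
$\|g_C\|_1\le C$ and H\"older's inequality.
\end{proof}

\section{Estimates along characteristics}\label{sec:kernels}

\subsection{Crossing the waves}

An \emph{$i$-kernel} on $[s,t]$ is a family of probability densities
$G(\tau,\cdot)$ with Gaussian tails such that, for test functions $f$,
\begin{equation}\label{eq:kernel}
 \Dt\int Gf=\int G\,(f_\tau+bf_x-\hat\nu f_{xx}).
\end{equation}
The coefficients are required to satisfy
$|b-\lambda_i(U_+)|\le\frac14c_+$ and
$\frac12\nu_i(U_+)\le\hat\nu\le4\nu_i(U_+)$.

\begin{lemma}\label{lem:cross}
Let $G$ be an $i$-kernel. Then
\begin{equation}\label{eq:cross}
 \iint Gg_R\le C\delta_R\ \ (i\ne1),\qquad
 \iint Gg_C\le C\delta_C\ \ (i\ne2),\qquad
 \iint Gg_S\le C\delta\ \ (i\ne3).
\end{equation}
There is $c_0>0$ such that, if $i=3$ and
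$|b-\lambda_3|+|\dot X|\le c_0\delta+Cg$, then
\begin{equation}\label{eq:own}
 \int(Gg_S)(\tau)\le e^{-c\delta^2(t-\tau)}\int(Gg_S)(t)
 +C\delta e^{-c\delta\tau},\qquad s\le\tau\le t .
\end{equation}
\end{lemma}

\begin{proof}
Let $g_*$ be the majorant of the wave in a family $j\ne i$, and take
$f=\int_{-\infty}^xg_*$ in \eqref{eq:kernel}. Then $f$ is bounded by a
multiple of the strength of that wave. For small $a_0$ and $\eps$,
\[
 |f_\tau+\lambda_j(U_+)f_x|+\hat\nu|f_{xx}|\le\tfrac14c_+g_* .
\]
For $j=2$ one must add $C\delta_Ce^{-c\tau}$ on the right, because the
left side is $O(\frac{|x|}{1+\tau}g_C)$. Now $b-\lambda_j(U_+)$ has a
fixed sign and modulus at least $\frac34c_+$. Integration in time gives
\eqref{eq:cross}.

For $f=\sech a_0y$ with $a_0\le k/4$,
\begin{equation}\label{eq:super}
 \lambda_0f'-\hat\nu f''=\big[2\nu_0ka_0\tanh ky\tanh a_0y
 +\hat\nu a_0^2(1-2\tanh^2a_0y)\big]f\ge\hat\nu a_0^2f .
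\end{equation}
Use this and \eqref{eq:burgers} on $x\ge\frac14\sigma\tau$, where the
other two waves contribute $O(e^{-c\tau})$ to $b$. On the complement use
$|\xi|\ge\frac14\sigma\tau$. For small $c_0$ we get
\[
 (\partial_\tau+b\partial_x-\hat\nu\partial_x^2)g_S
 \ge c\delta^2g_S-C\delta^3e^{-c\delta\tau}.
\]
Then \eqref{eq:own} follows from \eqref{eq:kernel} and Gronwall's
inequality.
\end{proof}

Every probability density satisfies
$\|G\|_\infty^{3/2}\le\frac32\int G^{1/2}|G_x|$, and hence
\begin{equation}\label{eq:nash}
 \|G\|_2^6+\|G\|_4^4\le2\|G\|_\infty^3\le C\|G_x\|_2^2 .
\end{equation}
For bounded $b$ and $c\le\hat\nu\le C$, the terminal value problem
\begin{equation}\label{eq:adjoint}
 G_\tau+(bG)_x+(\hat\nu G_x)_x=0,\qquad G(t)=\vartheta(\cdot-x_0),
\end{equation}
has a solution consisting of probability densities with Gaussian
tails~\cite{Ar}.

\begin{lemma}\label{lem:L2}
If $|b_x|\le f_1+f_2$ with $f_1,f_2\ge0$, this solution satisfies
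\[
 \sup_{[s,t]}\|G\|_2^2+\int_s^t\|G_x\|_2^2\dd\tau
 \le C+C\int_s^t\Big[\|f_1\|_2^2+\Big(\int Gf_2\Big)^{\frac32}\Big]\dd\tau .
\]
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:adjoint} by $G$ and using \eqref{eq:nash}, we get
\[
 -\Dt\|G\|_2^2+c\|G_x\|_2^2\le\int b_xG^2
 \le C\|f_1\|_2\|G_x\|_2+C\|G_x\|_2^{\frac23}\int Gf_2 .
\]
Apply Young's inequality and integrate.
\end{proof}

\subsection{The acoustic fluxes}

Let $i\in\{1,3\}$ and $\|W(\tau)\|_\infty\le m(\tau)\le1$. We call $\cE$
an \emph{error term} if
\begin{equation}\label{eq:error}
 \cE=n_i(A-\lambda_i)W_x+O\Big(\sum_{j\ne i}w_j^2+m^3+md+mg+g_0\Big).
\end{equation}
Set $\mathbf c_i=\sum_{j\ne i}\big(l_iD^2F(r_i,r_j)\big)l_j$. By
\eqref{eq:n}, \eqref{eq:N} and Taylor's formula,
\begin{equation}\label{eq:flux}
 l_i\cF=\Big(\lambda_i+\frac{\nu_i}2w_i+\mathbf c_iW\Big)w_i
 -\nu_iw_{i,x}+\cE
\end{equation}
with an error term $\cE$.

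\begin{lemma}\label{lem:error}
Let $G$ be an $i$-kernel on $[s,t]$ such that, for some function
$\beta\ge0$,
\begin{equation}\label{eq:good}
 |b-\lambda_i|+|\hat\nu_x|\le C(m+g+\beta),\qquad
 \int_s^t\Big[\|G_x\|_2^2+\Big(\int Gg\Big)^{\frac32}\Big]\dd\tau\le C .
\end{equation}
Put $\cM=\int_s^tm^3\dd\tau$. Then every error term satisfies
\[
 \Big|\iint G\cE\Big|\le
 C\Big(\eps+\cM^{\frac13}+\cM+\iint G(m\beta+g_0)\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:nash}, $G$ is bounded in $L^6(s,t;L^2)$. H\"older's
inequality and \eqref{eq:energy} give
\begin{equation}\label{eq:easy}
 \iint G(m^3+md+mg)\le C(\cM+\cM^{\frac13}),\qquad \iint|G_x|d\le C\eps .
\end{equation}
The primitive $\widehat G=\int_{-\infty}^xG$ takes values in $[0,1]$
and solves $\widehat G_\tau=-bG-(\hat\nu G)_x$. By \eqref{eq:l2},
\begin{align*}
 \Dt\int\widehat G\eta-\int\widehat G\cH
 &=\int G(\cJ-b\eta+\hat\nu\eta_x)\\
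 &=\int G\big[\pi\psi-\lambda_i\eta+O(m^3+md+mg+m\beta)\big].
\end{align*}
Since $\lambda_i$ has a fixed sign, \eqref{eq:sign}, \eqref{eq:easy} and
Lemma~\ref{lem:entropy} give the required bound for $\iint Gw_j^2$,
$j\ne i$.

For the first term in \eqref{eq:error}, let $V=\vartheta*W$. Both $V_x$
and $\vartheta*(B(U)W_x)$ are $O(d)$. They are also $O(m)$, by an
integration by parts and \eqref{eq:energy}. In the same way,
$\vartheta*(AW_x)=AV_x+O(mg)$. Convolving \eqref{eq:W} with $\vartheta$
thus gives
\[
 V_\tau+AV_x=\big(\vartheta*(B(U)W_x)\big)_x+O(md+mg+g_0).
\]
Since also $W-V=O(\min\{m,d\})$, it follows that
\[
 (\partial_\tau+b\partial_x-\hat\nu\partial_x^2)(n_iV)
 =-n_i(A-\lambda_i)W_x+\partial_xO(d)+O(md+mg+m\beta+g_0).
\]
Take $f=n_iV=O(\eps)$ in \eqref{eq:kernel} and use \eqref{eq:easy}.
\end{proof}

\subsection{Gaussian test functions}\label{sec:gauss}

Fix $i\in\{1,2,3\}$, a point $(t,x_0)$ and $L\ge1$. Let $\gamma$ solve
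$\dot\gamma=\lambda_i(\bar U(\tau,\gamma))$, $\gamma(t)=x_0$. A
superscript $\gamma$ denotes evaluation at $(\tau,\gamma(\tau))$. For
$\tau\le t$ set
\[
 \Sigma=L^2+\int_\tau^t\nu_i^\gamma,\qquad
 H=\frac1{\sqrt{4\pi\Sigma}}\,e^{-\frac{(x-\gamma)^2}{4\Sigma}},\qquad
 \bH=Hl_i+H_xn_i ,
\]
where, in this formula only, $\pi$ is the usual constant. Let $\tH$ be
defined like $H$ with $2\Sigma$ in place of $\Sigma$. It is an
$i$-kernel. For $1\le j\le3$ we have
\begin{equation}\label{eq:gauss}
 |\partial_x^jH|\le C\Sigma^{-\frac j2}\tH,\qquad
 \int|f-f^\gamma|\,|\partial_x^jH|\le C\Sigma^{\frac{1-j}2}\int|f_x|\tH ,
\end{equation}
the second bound by Fubini's theorem. Put $g^{(1)}=g^{(3)}=g$ and
\[
 g^{(2)}=g_R+g_S+\big(\Sigma^{-\frac12}+(1+\tau)^{-\frac12}\big)g_C .
\]

\begin{lemma}\label{lem:gauss}
The row vector $\mathbf E=\bH_\tau+\bH_x\tA+\bH_{xx}B$ satisfies
\begin{gather*}
 \mathbf E=(\lambda_i-\lambda_i^\gamma)(H_xl_i+H_{xx}n_i)
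 +(\nu_i-\nu_i^\gamma)H_{xx}l_i+O\big(\tH(\Sigma^{-\frac32}+g^{(i)})\big),\\
 \|\mathbf E\|_1\le C\Sigma^{-\frac32}+C\int\tH g^{(i)} .
\end{gather*}
Moreover, $|\bH\tA_x+\bH_xB_x|\le C\tH g^{(i)}$ and
$|\bH_x-H_xl_i|\le C\tH(\Sigma^{-1}+g^{(i)})$. For $i=2$,
\begin{equation}\label{eq:g2}
 \int_0^t\!\int\tH g^{(2)}\le C\eps .
\end{equation}
\end{lemma}

\begin{proof}
We have $H_\tau=-\lambda_i^\gamma H_x-\nu_i^\gamma H_{xx}$. By
\eqref{eq:n}, the terms of $\mathbf E$ with no derivative of $\bar U$ sum
to the two displayed terms plus $H_{xxx}n_i(B-\nu_i^\gamma)$. In all
the expressions of the lemma, a term with a derivative of $\bar U$ is
$O(\tH g)$. For $i=2$, such a term either contains a derivative of $H$,
or is $H$ times a quantity controlled by the second bound in
\eqref{eq:coeff}. Here we use $l_2A_x=-l_{2,x}A$. This proves the
pointwise bounds, and \eqref{eq:gauss} gives the $L^1$ bound.

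Finally,
$\int\tH g_C\le C\delta_C\min\{\Sigma^{-1/2},(1+\tau)^{-1/2}\}$ and
$\int_0^t\Sigma^{-1/2}(1+\tau)^{-1/2}\dd\tau\le C$. With
\eqref{eq:cross} this proves \eqref{eq:g2}.
\end{proof}

\section{Improvement of the uniform bound}\label{sec:halving}

\begin{proposition}\label{prop:half}
There is $\eps_*\in(0,1)$ with the following property. Let
$\eps\le\eps_*$ and $0<s<T\le(1+\eps_*)s$. Let $m$ be a number with
\[
 T^{-\frac12}\le m\le\eps_*,\qquad m\notin(\eps_*\delta,\delta/\eps_*),
 \qquad \sup_{s\le t\le T}\|W(t)\|_\infty\le m .
\]
Assume one of the two conditions
\[
 \textup{(a)}\ \ \|Z(s)\|_\infty+\|Z_x(s)\|_2\le\eps_*m,\qquad
 \textup{(b)}\ \ 1+\sup_{x_1,x_2}\Big|\int_{x_1}^{x_2}W(s)\Big|
 \le\eps_*m\sqrt{T-s}.
\]
Then $\|W(T)\|_\infty\le m/2$.
\end{proposition}

Suppose that the statement fails for $\eps_*=1/n$ for every large $n$.
We omit the index $n$, and $o(\cdot)$ refers to $n\to\infty$. We shall
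prove $\|W(T)\|_\infty=o(m)$, which is a contradiction.

Since $\eps$ is only an upper bound, we may take
$\eps=n^{-1/2}\ge\sqrt m$. Along a subsequence, the same one of (a) and
(b) always holds, and either $m=o(\delta)$ or $\delta=o(m)$. We have
$T-s=o(T)$ and $g_0\le C/T\le Cm^2$ on $[s,T]$. In case (a) put
$s_1=s_2=s$. In case (b), where $m^2(T-s)\to\infty$, put
$s_1=\frac12(s+T)$ and $s_2=\frac14(s+3T)$.

\subsection{Averages of the acoustic components}

\begin{lemma}\label{lem:average}
For $i=1,3$ we have $\int_{x_1}^{x_2}w_i(t)=o(1)$, uniformly for
$t\in[s_1,T]$ and $|x_2-x_1|\le1/m$.
\end{lemma}

\begin{proof}
We omit the index $i$. Fix $\alpha\in(0,1)$. It suffices to prove
$\int_{x_1}^{x_2}w(t)\le o(1)$ when
\begin{equation}\label{eq:points}
 |x_2-x_1|\le\frac\alpha m,\qquad |\xi(t,x_1)|\ge\frac{C_1\alpha}m,
\end{equation}
where $C_1$ is a large constant independent of $\alpha$. Indeed, we may
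exchange $x_1$ and $x_2$ and subdivide. The excluded interval around the
shock contributes $O(\alpha)$. We work on $[t-\ell,t]$ with
$\ell=\min\{t-s,\eps m^{-3}\}$, so that $\cM=\ell m^3=o(1)$ and
$\ell\sup g_0=o(1)$. The case $i=3$, $\delta=o(m)$ is postponed to
Step~4.

\smallskip\noindent\emph{Step 1. A change of coordinate.}
For a smooth row vector $\mathbf a$ depending on $\bar U$, \eqref{eq:W}
gives
\[
 f_{\mathbf a}:=(\mathbf aW)_\tau+(\mathbf a\cF)_x
 =-(\mathbf a_xB(U)W)_x+O\big(mg(1+|W_x|)\big).
\]
Hence $\vartheta*f_{\mathbf a}=O(mg)$ and
$f_{\mathbf a}-\vartheta*f_{\mathbf a}=\partial_xO(mg)$. Taking
$\mathbf a=l$, we find a function $\Phi$ with
\[
 \Phi_x=w,\qquad \Phi_\tau+l\cF=\Gamma+O(mg),\qquad
 \Gamma=\int_{-\infty}^x\vartheta*f_l .
\]
Since $\mathbf cr=0$, we can next choose $\mathbf a$ with
$\mathbf a(A-\lambda)=\nu^{-1/2}\mathbf c$. Set
\[
 \rho=\nu^{-\frac12}+\vartheta*(\mathbf aW),\qquad
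 j=\vartheta*(\mathbf a\cF),\qquad
 \Lambda=\lambda\nu^{-\frac12}+\int_{-\infty}^x(\rho_\tau+j_x).
\]
Then $\rho_\tau+j_x=O(g)$, $j=O(m)$ and
$j=\mathbf aAW+O(m^2+d+mg)$. Also
$|\rho_x|\le C(g+\min\{m,\int_{x-1}^{x+1}|W_x|\})$. Define $Y$ by the
compatible equations
\[
 Y_x=\rho,\qquad Y_\tau=\Lambda-\lambda\nu^{-\frac12}-j .
\]
The map $x\mapsto y=Y(\tau,x)$ is uniformly bi-Lipschitz. By the choice
of $\mathbf a$,
\[
 Y_\tau+\rho(\lambda+\mathbf cW)=\Lambda+O(m^2+d+mg),\qquad
 \nu\rho^2=1+O(m).
\]
Regard $\Phi$ as a function of $(\tau,y)$, and put $P=\Phi_y=w/\rho$.
Then \eqref{eq:flux} becomes
\begin{equation}\label{eq:HJ}
 \Phi_\tau+\Lambda P+\tfrac12P^2-P_y=\Gamma-\cE,\qquad
 |\Lambda_y|\le Cg,\qquad |\Gamma_y|\le Cmg,
\end{equation}
with a new error term $\cE$.

\smallskip\noindent\emph{Step 2. The kernel and its translates.}
Let $G$ solve
\[
 G_\tau+((\Lambda+P)G)_y+G_{yy}=0,\qquad G(t)=\vartheta(\cdot-Y(t,x_1)).
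\]
Let $h(\tau)$ be affine with $h(t)=h_1$ and $h(t-\ell)=h_0$, where
$|h_1|\le C\alpha/m$ and $|\dot h|\le m$. Define
$G^h(\tau,x)=\rho\,G(\tau,Y-h)$. By the chain rule, $G^h$ is an
$i$-kernel with $\hat\nu=\rho^{-2}$ and
\[
 b=\frac{(\Lambda+P)(\tau,Y-h)+\dot h-Y_\tau}{\rho}+\frac{\rho_x}{\rho^3}
 =\lambda+O(m+g+\beta),\qquad \beta=\Big|\int_{Y-h}^Yg\dd y\Big|\le C\eps .
\]
We claim that, uniformly in $h$,
\begin{equation}\label{eq:Gg}
 \iint G^hg=o(1).
\end{equation}
The part with $g_R$ is at most $C\ell/T$. By \eqref{eq:cross}, only
$g_S$ for $i=3$ remains, and then $m=o(\delta)$. Translation by $h$
changes $g_S$ by a factor of at most $e^{C\delta|h|}$, and
$|h|\le|h_1|+m(t-\tau)=o(T)$. Applying \eqref{eq:own} to $G^0$, we obtain
\[
 \iint G^hg_S\le Ce^{C\delta|h_1|-a_0\delta|\xi(t,x_1)|}
 +C\ell\delta e^{-c\delta T}\le Ce^{-\alpha\delta/m}+C\ell/T
\]
if $C_1$ is large. This proves \eqref{eq:Gg}. Applying it to the
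translations $\varsigma h$, $0\le\varsigma\le1$, gives
$\iint G^h\beta=o(1)\max|h|$.

Since $|(\Lambda+P)_y|\le C(d+g)$, Lemma~\ref{lem:L2} bounds $G$ in
$L^\infty L^2$ and $G_y$ in $L^2L^2$. The bound on $\rho_x$ gives
\[
 \|G^h_x\|_2^2\le C\Big(\|G_y\|_2^2+\|W_x\|_2^2\|G\|_2^2
 +\|G\|_\infty\int G^hg\Big).
\]
By \eqref{eq:nash} and \eqref{eq:Gg}, $G^h$ satisfies \eqref{eq:good}.
Lemma~\ref{lem:error} yields
\begin{equation}\label{eq:Gerror}
 m\iint G^h\beta+\Big|\iint G^h\cE\Big|=o(1+m|h_0|).
\end{equation}

\smallskip\noindent\emph{Step 3. The one-sided inequality.}
Write $f_h=f(\tau,y+h)$ and $D(\tau)=\int G(\Phi_h-\Phi)\dd y$. By
\eqref{eq:HJ},
\[
 \Dt\int G\Phi_h=\int G\big[(P+\dot h)P_h-\tfrac12P_h^2
 +(\Lambda-\Lambda_h)P_h+\Gamma_h-\cE_h\big]\dd y .
\]
The first two terms in the bracket sum to at most
$\frac12(P+\dot h)^2$, with equality when $h\equiv0$. Subtract the
identity for $h\equiv0$ and use \eqref{eq:Gerror}. With
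$\bar P=\ell^{-1}\iint GP$, we get
\begin{equation}\label{eq:oleinik}
 D(t)-D(t-\ell)\le(h_1-h_0)\bar P+\frac{(h_1-h_0)^2}{2\ell}+o(1+m|h_0|).
\end{equation}
For $h_1=Y(t,x_2)-Y(t,x_1)$ we have $D(t)=\int_{x_1}^{x_2}w(t)+O(m)$.
The number $D(t-\ell)$ is an average of integrals of $w(t-\ell)$ over
intervals of length at most $C|h_0|$.

If $\ell=t-s$ and (a) holds, take $h_0=h_1$. Then $D(s)=o(1)$, so
$D(t)\le o(1)$. In the other cases $m^2\ell\to\infty$. First take
$h_1=0$ and $h_0=\pm\alpha'm\ell$ with a fixed $\alpha'\in(0,1)$. If
$\ell=\eps m^{-3}$, then \eqref{eq:energy} gives
\[
 |D(t-\ell)|\le C\eps|h_0|^{\frac12}=C(\eps/\alpha')^{\frac12}m|h_0|.
\]
If $\ell=t-s$ and (b) holds, then $D(s)=o(m\sqrt\ell)$, because $l$ has
bounded variation in $x$. In both cases $D(t-\ell)=o(m|h_0|)$, and
\eqref{eq:oleinik} gives $|\bar P|\le\frac12\alpha'm+o(m)$. Thus
$\bar P=o(m)$. Now take $h_0=0$ and $h_1=Y(t,x_2)-Y(t,x_1)$ in
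\eqref{eq:oleinik}. Again $D(t)\le o(1)$.

\smallskip\noindent\emph{Step 4. The case $i=3$, $\delta=o(m)$.}
We count the shock as part of the perturbation. Carry out Step~1 with
$\widehat U=U(q^R+q^C-q_*)$ and $\widehat W=U-\widehat U=W+O(\delta)$
in place of $\bar U$ and $W$. Equation \eqref{eq:W} then has no shift
term, and \eqref{eq:R} is unchanged. In \eqref{eq:HJ} and in the
definition of $\beta$, $g$ is replaced by $g_R+g_C$, for which
\eqref{eq:Gg} follows from \eqref{eq:cross}. By Lemma~\ref{lem:shock},
\begin{gather*}
 l_j(\widehat U)\widehat W=w_j+O(m^2)\quad(j=1,2),\qquad
 \widehat W_x=W_x+U'+O(\iota),\\
 (A-\lambda_3)(\widehat U)U'=O(m^3+\iota).
\end{gather*}
Hence $\cE$ still has the form \eqref{eq:error} in terms of the original
$W$ and $g$. In Lemmas~\ref{lem:L2} and~\ref{lem:error}, $g_S$ enters
only through $\int(\int G^hg_S)^{3/2}\dd\tau\le\ell\delta^3=o(1)$. So
\eqref{eq:Gerror} holds. The change from $W$ to $\widehat W$ alters $D$
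by $O(\delta|h|)=o(m|h|)$, and Step~3 applies.
\end{proof}

\subsection{Oscillation on unit intervals}

\begin{lemma}\label{lem:osc}
We have $W(t,x_2)-W(t,x_1)=o(m)$, uniformly for $t\in[s_1,T]$ and
$|x_2-x_1|\le1$.
\end{lemma}

\begin{proof}
Let $\tilde\zeta=c_v\zeta+\frac12\psi^2$. By \eqref{eq:W},
\[
 \psi_t+\cF_{2,x}=O(m),\qquad
 \tilde\zeta_t+(\cF_3-\bar u\cF_2)_x=-\bar u_x\cF_2+O(m),
\]
where $\cF_2=-\frac\mu v\psi_x+O(m)$ and
$\cF_3-\bar u\cF_2=-\frac\kappa{c_vv}\tilde\zeta_x+O(m+m|\psi_x|)$.
Write $\bar u_x\psi_x/v=(\bar u_x\psi/v)_x+O(m+m|\phi_x|)$. Then each of
$z=\psi/m$ and $z=\tilde\zeta/m$ is a bounded solution of an equation
\[
 z_t-(\mathsf az_x)_x=f_x+f_0,\qquad c\le\mathsf a\le C,
\]
with $f,f_0$ bounded in $L^2$ of every unit interval, uniformly in time.
In case (a) we extend $z$ and $\mathsf a$ to $t<s$ by their values at
$s$. The equation persists, with $f=-\mathsf az_x(s)$ and $f_0=0$. The
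interior De Giorgi--Nash estimate~\cite[Chapter~III, Theorem~10.1]{LSU}
gives a uniform H\"older bound for $z$, with some exponent
$\alpha_0\in(0,1)$. It holds for $t\ge s$ in case (a), and for
$t\ge s+1$ in case (b).

For $\tilde\phi=\log(v/\bar v)$ we have
$\tilde\phi_t=J_1+\dot X(v^S)'/\bar v$ and
$\pi=\bar p(e^{-\tilde\phi}\theta/\bar\theta-1)$. Write
$[f]=f(x_2)-f(x_1)$ and $r=|x_2-x_1|$. The momentum equation gives
\[
 \frac{\mathrm d}{\mathrm dt}\Big(\mu[\tilde\phi]-\int_{x_1}^{x_2}\psi\Big)
 =[\pi]+O(mr+m^2)=-\mathsf p(t)[\tilde\phi]+O(mr^{\alpha_0}+m^2),
\]
with $c\le\mathsf p\le C$. The initial value of $[\tilde\phi]$ is $o(m)$
in case (a), and $s_1-s\to\infty$ in case (b). Hence
$|[W](t)|\le Cmr^{\alpha_0}+o(m)$ for $t\ge s_1$.

Take any sequence of points $(t,x_1)$ with $t\in[s_1,T]$, and translate
them to the origin. Extend $W$ by zero before time $s$. By \eqref{eq:W}
and \eqref{eq:N}, a subsequence of $W/m$ converges weakly-$*$ at each
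time to a bounded, weakly continuous solution of
\[
 V_t+A(U_+)V_x=B(U_+)V_{xx},\qquad t\le0 .
\]
At $t=0$ the convergence is locally uniform. For $\varkappa\ne0$, the
eigenvalues of $-\mathrm i\varkappa A(U_+)-\varkappa^2B(U_+)$ have
negative real parts~\cite{SK}. So a solution of the adjoint system whose
Fourier transform lies in $C_c^\infty(\R\setminus\{0\})$ tends to zero in
$L^1$ as $t\to-\infty$. Pairing with such solutions shows that the
Fourier transform of $V(0)$ is supported at the origin. Being bounded,
$V(0)$ is constant.
\end{proof}

\subsection{Estimates away from the shock layer}

Let $t\in[s_2,T]$, $x_0\in\R$, and fix $L\ge1$. With the functions of
Section~\ref{sec:gauss},
\begin{equation}\label{eq:dual}
 \Dt\int\bH W=\int\big(\mathbf EW+\bH_x\cN+\dot X\bH U'\big).
\end{equation}
For $0\le\ell\le t-s$ put $I=\int_{t-\ell}^t\int\tH g^{(i)}$. By
Lemma~\ref{lem:gauss}, $\iint|\bH_x|\le C(\sqrt\ell+I)$ and
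$\iint|\bH_x|^2\le C(1+I)$. Also $|\cN|\le C(m^2+m|W_x|)$. Integrate
\eqref{eq:dual}, and use \eqref{eq:energy} and Lemma~\ref{lem:osc}. We
obtain
\begin{equation}\label{eq:point}
 |w_i(t,x_0)|\le\Big|\int(Hw_i)(t-\ell)\Big|
 +Cm\big(L^{-1}+I+m\sqrt\ell\,\big)+o(m).
\end{equation}

Fix $\alpha\in(0,1)$ and take $\ell=\min\{t-s,\alpha^2m^{-2}\}$. We show
that the first term on the right is at most $Cm/L+o(m)$. If $\ell=t-s$,
we are in case (a), and this is clear. Let $\ell=\alpha^2m^{-2}$. For
$i=1,3$, integration by parts and Lemma~\ref{lem:average} bound the
term by $o(1)\int|H_x|(1+m|x-\gamma|)=o(m)$.

For $i=2$ we continue \eqref{eq:dual} on $[s,t-\ell]$, where
$\Sigma\ge c\alpha^2m^{-2}$. By \eqref{eq:g2}, the terms with $\mathbf E$
and $\dot X$ contribute at most $Cm(L^{-1}+\eps)$. By \eqref{eq:N},
\eqref{eq:l2} and $l_2A=0$,
\[
 \bH_x\cN=H_x\cJ+O\Big(\tH\Sigma^{-1}|W|^2+m\tH g^{(2)}
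 +(|H_x|+|\bH_x|)(m|W_x|+T^{-1})\Big).
\]
The integral of the remainder is
$O(\eps m/\alpha+T^{-1}\sqrt{T-s})=o(m)$. We have $H\le Cm/\alpha$ and
$|H_\tau|\le C\Sigma^{-3/2}$. The first bound in
Lemma~\ref{lem:entropy} gives $\iint|\cH|\le C\eps$ on $[s,T]$. Thus
\[
 \iint H_x\cJ=\Big[\int H\eta\Big]_s^{t-\ell}-\iint(H_\tau\eta+H\cH)
 =O(\eps m/\alpha).
\]
Finally $\int(Hw_2)(s)=o(m)$. This is immediate in case (a). In case (b)
it holds because $Hl_2$ has total variation $O((T-s)^{-1/2})$ at
time~$s$.

By \eqref{eq:cross}, \eqref{eq:g2} and $g_R\le C/T$, we have $I=o(1)$ for
$i=1,2$, and $I\le\delta^2\ell+o(1)$ for $i=3$. Let $n\to\infty$ in
\eqref{eq:point}, and then $L\to\infty$ and $\alpha\to0$. If
$\delta=o(m)$, this gives $W(T)=o(m)$, as required.

From now on $m=o(\delta)$. Let $i=3$, $\xi_0=\xi(t,x_0)$ and
$\delta|\xi_0|\ge1$. Then
\[
 |\xi^\gamma|\ge c\big(|\xi_0|+\delta(t-\tau)\big).
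\]
This follows from \eqref{eq:burgers} if $|\xi_0|\le\frac18\sigma T$, and
from $\ell=o(T)$ otherwise. For $0<a_1\le a_0$ we have
$\int\tH g_S\le2\delta^2\exp(-a_1\delta|\xi^\gamma|+2a_1^2\delta^2\Sigma)$.
With $a_1$ small this gives $I\le Ce^{-c\delta|\xi_0|}+o(1)$. We
conclude that, on $[s_2,T]\times\R$,
\begin{equation}\label{eq:outer}
 |w_1|+|w_2|=o(m),\qquad |w_3|\le Cme^{-c\delta|\xi|}+o(m).
\end{equation}

\subsection{Estimate in the shock layer}

Put $y=\delta\xi$, $\tau=\delta^2(t-T)$ and $z=w_3/m$, extended by zero
for $t<s_2$. Test \eqref{eq:W} with $\delta f(\delta\xi)l_3$, where
$f\in C_c^\infty(\R)$. On its support,
\[
 (l_{3,t}+l_{3,x}A)W=l_{3,x}(A-\sigma-\dot X)W+O(me^{-cT})=o(\delta^2m),
 \qquad l_3BW=\nu_0w_3+o(m)
\]
by \eqref{eq:outer}. Using \eqref{eq:N} and \eqref{eq:burgers}, we obtain
\[
 \Dt\int fz\dd y=\int(\lambda_0f'+\nu_0f'')z\dd y
 +\frac{k_1\dot X}m\int f\Omega\dd y
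 +O\big(\delta^{-\frac12}\|W_x\|_2\big)+o(1).
\]
The $O$-term has norm at most $C\eps\sqrt\delta$ in $L^2(\mathrm d\tau)$.
The bracket in \eqref{eq:shift} is a positive definite bilinear form in
$(q^S)'$ and $Z$. Hence \eqref{eq:burgers} and \eqref{eq:outer} give
$k_1\dot X/m=-M_1\int\Omega z\dd y+o(1)$ with a constant $M_1>0$. A
subsequence of $z$ thus converges weakly-$*$, locally uniformly in
$\tau\le0$, to a solution of
\[
 z_\tau+(\lambda_0z)_y-\nu_0z_{yy}=-M_1\Omega\int\Omega z\dd y,\qquad
 |z|\le Ce^{-c|y|},\qquad -\infty<\tau\le0 .
\]
Here we use that the jump at $s_2$ is $o(1)$ in case (a), and that
$\delta^2(T-s_2)\to\infty$ in case (b).

The limit vanishes. To see this, let $\mathsf m=\int z\dd y$ and
$\mathsf P=\int_{-\infty}^y(z-\mathsf m\Omega)$. Since $\int\Omega=1$ and
$\nu_0\Omega'=\lambda_0\Omega$,
\[
 \mathsf P_\tau+\lambda_0\mathsf P_y-\nu_0\mathsf P_{yy}=0,\qquad
 |\mathsf P|\le C\sech a_1y
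\]
for small $a_1$. As in \eqref{eq:super}, $e^{-c\tau}\sech a_1y$ is a
supersolution. The maximum principle, applied from times tending to
$-\infty$, gives $\mathsf P=0$. Then $z=\mathsf m\Omega$ and
$\dot{\mathsf m}=-M_1\|\Omega\|_2^2\,\mathsf m$. Since $\mathsf m$ is
bounded on $(-\infty,0]$, it is zero.

Now let $\delta|\xi(T,x_0)|$ be bounded. Apply \eqref{eq:point} with
$i=3$, $t=T$ and $\ell=\min\{T-s,\alpha^2\delta^{-2}\}$. We have
$m\sqrt\ell=o(1)$ and $I\le\alpha^2+o(1)$. If $\ell=T-s$, the first term
on the right is $o(m)$ by (a). Otherwise the densities $H(T-\ell)$,
written in the variable $y$, lie in a compact subset of $L^1$. That term
is then $o(m)$ by the weak convergence just proved. Letting $L\to\infty$
and $\alpha\to0$ gives $w_3(T,x_0)=o(m)$. With \eqref{eq:outer} we get
$\|W(T)\|_\infty=o(m)$. This proves Proposition~\ref{prop:half}.\qed

\section{Proof of Theorem~\ref{thm:H1}}\label{sec:H1}

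Fix $\eps\le\eps_*$, small enough also for the absorptions in
Section~\ref{sec:L1}. Take $\eps_0$ from Proposition~\ref{prop:KVW}.

\subsection{The upper bound}

Let $\mathcal D(t)=\int_{t/2}^t\|Z_x\|_2^2\dd\tau$. Then
$\mathcal D\le\eps^2$ and $\mathcal D(t)\to0$. There is
$s\in[t/(1+\eps_*),t)$ with $\|Z_x(s)\|_2^2\le C\mathcal D(t)/t$. By the
Sobolev inequality, condition (a) and $m\ge s^{-1/2}$ hold for all
\[
 m\ge m_0:=C_2\big(\mathcal D(t)^{\frac14}t^{-\frac14}+t^{-\frac12}\big),
\]
if $C_2$ is large. We may also assume $\|W(s)\|_\infty<m_0$. One of the
numbers $m_0$ and $\eps_*^{-2}m_0$ lies outside
$(\eps_*\delta,\delta/\eps_*)$. Call it $m$. For $t\ge C$ we have
$m\le\eps_*$. If $\|W\|_\infty$ reached $m$ at a first time
$T\in(s,t]$, Proposition~\ref{prop:half} would give a contradiction.
Therefore
\[
 \|Z(t)\|_\infty+|\dot X(t)|
 \le C\big(\mathcal D(t)^{\frac14}t^{-\frac14}+t^{-\frac12}\big),
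 \qquad t\ge C .
\]
For $t\le C$ we use \eqref{eq:energy}. This proves \eqref{eq:rate} and
\eqref{eq:little}.

\subsection{Sharpness}

As in~\cite{CW}, we place the perturbation far ahead of the shock. Let
$\alpha_n=2^{-n}\alpha$ with $\alpha>0$ small. For times $T_n\to\infty$
and a large constant $C_3$, set
\[
 L_n=\frac{C_3\sqrt{T_n}}{\alpha_n},\qquad
 \chi_n(x)=\chi\Big(\frac{x-2\sigma T_n}{L_n}-2\Big),\qquad
 Z_0=\Big(0,0,\sum_{n\ge1}\alpha_nL_n^{-\frac12}\chi_n\Big).
\]
Then $\|Z_0\|_{H^j}\le C_j\alpha$. For $t\le T_n$, both $\bar q-q_+$ and
$\bar q_x$ are $O(e^{-c\delta T_n})$ on the support of $\chi_n$. Test
\eqref{eq:production} with $\chi_n$ and use
Proposition~\ref{prop:KVW}. This gives
\[
 \int\chi_n\big(\cS(q)-\cS(\bar q)\big)(T_n)
 \ge c\alpha_n\sqrt{L_n}-C\sqrt{T_n/L_n}-C(L_n+T_n)e^{-c\delta T_n}.
\]
Here $\sqrt{T_n/L_n}=\alpha_n\sqrt{L_n}/C_3$, and the left side is at most
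$CL_n\|Z(T_n)\|_\infty$. For large $C_3$ and $T_n$ we get
$\|Z(T_n)\|_\infty\ge c\alpha_n^{3/2}T_n^{-1/4}$. Choose $T_n$ so large
that also $\varrho(T_n)\le\alpha_n^2$. Then
$T_n^{1/4}\|Z(T_n)\|_\infty/\varrho(T_n)\to\infty$.\qed

\section{Proof of Theorem~\ref{thm:L1}}\label{sec:L1}

\subsection{The primitive of the perturbation}

By \eqref{eq:W}, there is a vector function $\Psi$ with
\begin{equation}\label{eq:Psi}
 \Psi_x=W-XU',\qquad \Psi_t=-\cF+X(\sigma+\dot X)U',\qquad
 \Psi(0,x)=\int_0^xW(0).
\end{equation}
The function $\Psi(0)$ is bounded, since $\bar u(0)$ has bounded
variation and $\psi(0)\in L^2$. The flux $\cF$ does not involve $v_x$, so
it belongs to $L^1_{\rm loc}([0,\infty);L^\infty)$. Hence $\Psi$ is
bounded on bounded time intervals.

Put $m(\tau)=\|W(\tau)\|_\infty$ and $\Psi_i=l_i\Psi$. Fix
$T_0\ge\delta^{-8}$ such that $m\le\delta^2$ on $[T_0,\infty)$. Then
$\int_{T_0}^\infty\iota\le C\delta^4$. For $T>T_0$ define
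\[
 N=1+\sup_{[T_0,T]\times\R}|\Psi|,\qquad \cM=\int_{T_0}^Tm^3\dd\tau .
\]
Integrating the first component of $\Psi_x$ over $|\xi|\le1/\delta$ gives
\begin{equation}\label{eq:X}
 \delta|X|\le C+C\sup\nolimits_{|\xi|\le1/\delta}|\Psi|\le CN .
\end{equation}
So every integral of $W$ over an interval is $O(N)$. Thus
$m\le CN/r+Cr^{1/2}\|W_x\|_2$ for all $r>0$, which gives
$m^3\le CN\|W_x\|_2^2$. We record
\begin{equation}\label{eq:MN}
 \cM\le C\eps^2N,\qquad
 |\Psi_{i,x}|\le C(m+g|\Psi|+g_S|X|)\le C\eps N .
\end{equation}

\begin{lemma}\label{lem:N}
We have $N\le K+C\log T$. If $\delta_R=0$, then $N\le K$.
\end{lemma}

\begin{proof}
Fix $(t,x_0)$ with $T_0\le t\le T$, and work on $[T_0,t]$.

\smallskip\noindent\emph{The acoustic components.}
Let $i\in\{1,3\}$ and
$b=\lambda_i+\frac12\nu_iw_i+\mathbf c_iW$. Insert
$w_i=\Psi_{i,x}-l_{i,x}\Psi+Xl_iU'$ in \eqref{eq:flux}. Then
\eqref{eq:Psi} gives
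$(\partial_\tau+b\partial_x-\nu_i\partial_x^2)\Psi_i=f_i-\cE$, where
\[
 f_i=(l_{i,\tau}+bl_{i,x}-\nu_il_{i,xx})\Psi-\nu_il_{i,x}(W-XU')
 +X\big[(\sigma+\dot X-b)l_iU'+\nu_i(l_iU')_x\big].
\]
For $i=1$ we use $q^R_t+\lambda_1(q^R)q^R_x=0$ and the first bound in
\eqref{eq:shock-id}. For $i=3$ we use $\lambda_3(U^S)-\sigma=O(\delta)$,
$m\le\delta^2$ and the second bound in \eqref{eq:shock-id}. We obtain
$|f_i|\le Cmg+C(|\Psi|+\delta|X|)\Pi_i$, with
\[
 \Pi_1=g_C+g_S+mg_R+|q^R_{xx}|+\delta^{-1}\iota,\qquad
 \Pi_3=g_R+g_C+\delta g_S+\delta^{-1}\iota .
\]

Let $G$ be the $i$-kernel with coefficients $b,\nu_i$ and
$G(t)=\vartheta(\cdot-x_0)$. It solves \eqref{eq:adjoint} with drift
$b+\nu_{i,x}$. Lemma~\ref{lem:cross} gives $\iint G(g_C+g_S)\le C$, and
$g_R\le C/\tau$. By Lemma~\ref{lem:L2}, \eqref{eq:good} holds with
$\beta=0$. Lemma~\ref{lem:error} yields
\begin{equation}\label{eq:acoustic}
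 \Big|\int\vartheta(\cdot-x_0)\Psi_i(t)\Big|
 \le K+C\cM+C\iint G\big[g_R+(|\Psi|+\delta|X|)\Pi_i\big].
\end{equation}
Here $\iint G\Pi_i\le C\eps$. Indeed, besides Lemma~\ref{lem:cross} we
have $\int m\tau^{-1}\dd\tau\le C\eps$ by \eqref{eq:energy}, and
$\int\|G\|_\infty\|q^R_{xx}\|_1\dd\tau\le CT_0^{-1/3}$ by
\eqref{eq:nash}. Also $\iint Gg_R\le C\log T$, and this term is absent
if $\delta_R=0$.

\smallskip\noindent\emph{The contact component.}
The profile equation gives $\tA U'-(BU')_x=\sigma U'+O(\iota)$. By
\eqref{eq:N} and \eqref{eq:Psi},
\[
 \Psi_\tau+\tA\Psi_x-(B\Psi_x)_x
 =-\cN+O\big(\delta|X|(g_S+\delta^{-1}\iota)\big).
\]
Take $\bH$ from Section~\ref{sec:gauss} with $i=2$. Then
$\Dt\int\bH\Psi$ is the sum of $\int(\mathbf E+\bH\tA_x+\bH_xB_x)\Psi$
and the integral of $\bH$ against the right side above. By
\eqref{eq:N} and \eqref{eq:l2},
\[
 \bH\cN=H\cJ+O\big(\tH(\Sigma^{-\frac12}m^2+m|W_x|+gm^2+g_0)\big).
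\]
With $\widehat H=\int_{-\infty}^xH$ we have
\[
 \int H\cJ=\Dt\int\widehat H\eta+\nu_2^\gamma\int H_x\eta-\int\widehat H\cH .
\]
Now $\int\tH g+\|\tH\|_2^2\le C\Sigma^{-1/2}$, and $\Sigma^{-1/2}$ is
bounded in $L^3(\mathrm d\tau)$. By H\"older's inequality,
\eqref{eq:g2} and Lemma~\ref{lem:entropy},
$|\iint\bH\cN|\le C(1+\cM)$. In Lemma~\ref{lem:gauss} we have
$\lambda_2=0$, and the term with $\nu_2-\nu_2^\gamma$ acts only on
$\Psi_2$. Therefore
\begin{equation}\label{eq:contact}
 \begin{aligned}
 \Big|\int(H\Psi_2)(t)\Big|&\le K+C\cM+C\eps\sup_{[T_0,t]\times\R}|\Psi_2|
 +\frac CL\int(\tH|\Psi|)(t)\\
 &\quad+C\iint\tH\big(\Sigma^{-\frac32}+g^{(2)}+\delta^{-1}\iota\big)
 (|\Psi|+\delta|X|),
 \end{aligned}
\end{equation}
with constants independent of $L$.

By \eqref{eq:MN}, the averages in \eqref{eq:acoustic} and
\eqref{eq:contact} differ from $\Psi_i(t,x_0)$ by at most $C\eps LN$.
Taking suprema gives
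\[
 N\le K+C(\eps L+L^{-1})N+C\log T,
\]
without the last term if $\delta_R=0$. Choose $L$ large and then $\eps$
small.
\end{proof}

\subsection{The upper bound}

Let $f(t)=t^{-1/2}\log t$ if $\delta_R>0$, and $f(t)=t^{-1/2}$ otherwise.
Take $T_1$ so large that $\|W(t)\|_\infty\le\frac12\eps_*\delta$ for
$t\ge T_1$, and put $K_1=\eps_*\delta/f(T_1)$. Then
$\|W\|_\infty<K_1f$ on $[T_1,2T_1]$. Suppose that equality holds at a
first time $T>2T_1$. Apply Proposition~\ref{prop:half} with
$s=T/(1+\eps_*)$ and the constant $K_1f(s)\le\eps_*\delta$ as $m$. If
$T_1$ is large, so is $K_1$, and (b) follows from Lemma~\ref{lem:N} and
\eqref{eq:X}. We get $\|W(T)\|_\infty\le\frac12K_1f(s)<K_1f(T)$, a
contradiction. This proves the upper bounds in Theorem~\ref{thm:L1}.

\subsection{The primitive to the right of the fan}

From now on $\delta_R>0$. Put $b_0=\frac14c_+$ and
\[
 N_+=1+\sup_{T_0\le\tau\le T}\Big(\|\Psi_2(\tau)\|_\infty
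 +\sup_{x\ge-b_0\tau}|\Psi(\tau,x)|\Big).
\]

\begin{lemma}\label{lem:Nplus}
We have $N_+\le K+C\delta_R\log T$.
\end{lemma}

\begin{proof}
We return to \eqref{eq:acoustic} and \eqref{eq:contact}. We now know that
$\cM\le K$ and $|\Psi|+\delta|X|\le K\log\tau$. So the terms with $\iota$
contribute at most $K$. By \eqref{eq:X}, $\delta|X|\le CN_+$. On
$x\le-b_0\tau$ we have $g_C+g_S\le C\iota$. Hence the terms with $g_C$ or
$g_S$ contribute at most $K+C\eps N_+$, and \eqref{eq:MN} gives the same
bound for $|\Psi_{i,x}|$.

For $i=2,3$ the terms with $g_R$ contribute at most $C\delta_RN$, by
\eqref{eq:cross}. For $i=1$ and $x_0\ge-b_0t$, take
$f=e^{-a_0(x+b_0\tau)}$ in \eqref{eq:kernel}. Since
$b\le-\frac34c_+$, the integral $\int Gf$ is nondecreasing in $\tau$, and
so is at most $C$. Moreover $|q^R_{xx}|+g_R\le Ce^{-c\tau}f$. The
rarefaction terms thus contribute at most $K$.

It remains to treat the terms with $L^{-1}$ and $\Sigma^{-3/2}$ in
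\eqref{eq:contact}. If $x_0\ge0$, keep $L$ fixed. For $\tau\ge t/2$ the
mass of $\tH$ in $x\le-b_0\tau$ is exponentially small in $t$, and
$\int_0^{t/2}\Sigma^{-3/2}\dd\tau\le Ct^{-1/2}$. So these terms are at
most $K+CN_+/L$. If $x_0<0$, take $L=\log t$, which makes them at most
$K$. Then $\int(H\Psi_2)(t)$ differs from $\Psi_2(t,x_0)$ by at most $K$,
because $|\Psi_{2,x}|\le Kt^{-1/2}\log t$ on $x\le\frac14\sigma t$.

With the fixed $L$, we obtain
$N_+\le K+C(\eps L+L^{-1})N_++C\delta_RN$. Absorb the middle term and use
Lemma~\ref{lem:N}.
\end{proof}

\subsection{The lower bound}

We use two densities with their fluxes,
\begin{align*}
 D_-&=\theta_*(\cS(q)-\cS(q_*)),\qquad
 F_-=-\frac{\kappa\theta_*\theta_x}{v\theta},\\
 D_+&=\Psi_{2,x}-\eta=\bar\theta(\cS(q)-\cS(\bar q))+l_{2,x}\Psi-Xl_2U',\\
 F_+&=-\Psi_{2,t}-\cJ=-\frac{\kappa\bar\theta}\theta J_2
 -\frac{\mu\bar u_x\psi}{\bar v}+l_2\cR-l_{2,t}\Psi-X(\sigma+\dot X)l_2U'.
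\end{align*}
They satisfy $\partial_tD_-+\partial_xF_-\ge cu_x^2$ and
$\partial_tD_++\partial_xF_+=-\cH$. By the upper bound and
Lemma~\ref{lem:entropy}, $\cH\in L^1((0,\infty)\times\R)$.

Let $0\le\chi_-\le1$ be a smooth function of $x/(1+t)$, equal to one
where this ratio is at most $-2b_0$ and to zero where it is at least
$-b_0$. Set
\[
 D_0=\chi_-D_-+(1-\chi_-)D_+,\qquad F_0=\chi_-F_-+(1-\chi_-)F_+ .
\]
The transition region lies between the fan and the contact wave. There
$\bar q-q_*$ and its derivatives are $O(e^{-c\delta t})$, and
$\cR=O(\iota)$. Hence $|D_--D_+|+|F_--F_+|\le K\iota(1+|\zeta_x|)$ there,
after decreasing the constant $c$ in $\iota$. Thus
\begin{equation}\label{eq:glued}
 \partial_tD_0+\partial_xF_0\ge c\chi_-u_x^2-\cH_0,\qquad
 \cH_0\in L^1((0,\infty)\times\R).
\end{equation}
Let $\beta_0\ge1$, $L=\beta_0\sqrt T$ and $\chi_L=\chi(\cdot/L)$. We test
\eqref{eq:glued} with $\chi_L$ on $[0,T]$, where $T$ is large in terms
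of $\beta_0$. The constants below do not depend on $\beta_0$.

At $t=0$, the density $D_0$ is an integrable function plus $W(0)$ times
a row vector of bounded variation. So $|\int\chi_LD_0(0)|\le K$. At
$t=T$ we have $\chi_-\chi_L=0$, and \eqref{eq:coeff} and
Lemma~\ref{lem:N} give
\[
 \int\chi_LD_0(T)\le CL\|Z(T)\|_\infty+K .
\]

For $K\le t\le cL$, we have $\chi_-\chi_L=1$ on the interval
$(1+t)[\omega_--\delta_R,\omega_*+\delta_R]$. Its length is at most
$C\delta_Rt$, and $u$ increases by at least $c\delta_R$ across it. By the
Cauchy--Schwarz inequality, $\int\chi_-\chi_Lu_x^2\ge c\delta_R/t$.
Therefore
\[
 \iint\chi_-\chi_Lu_x^2\ge c\delta_R\log T-K .
\]

For the flux, let $\Theta=\chi_-\theta_*+(1-\chi_-)\bar\theta$ and write
\begin{gather*}
 F_0=-\frac{\kappa\Theta}{\bar v\bar\theta}\,\zeta_x
 +O\big(|Z||\zeta_x|+g|Z|\big)+F_1,\\
 |F_1|\le Cg_0+C(1-\chi_-)\big(|l_{2,t}||\Psi|+|X||l_2U'|\big).
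\end{gather*}
We integrate the first term by parts. Then
\[
 \Big|\iint\chi_L'(F_0-F_1)\Big|
 \le\frac CL\int_0^T\big(\|Z\|_\infty+\|Z\|_2\|\zeta_x\|_2\big)\dd t
 \le\frac K{\beta_0}\log T .
\]
Where $\chi_-<1$ we have $|l_{2,t}|\le C(g_S+\iota)$, since
$u^C_t=O((1+t)^{-3/2})$ and $p(q^C)$ is constant. Also
$|l_2U'|\le C(\delta g_S+\iota)$. For each fixed $x$ with
$|x|\ge\sqrt T$, we have $\int_0^Tg_0\dd t\le C$ and
$\int_0^Tg_S\dd t\le C\delta$. By \eqref{eq:X} and
Lemma~\ref{lem:Nplus},
\[
 \iint|\chi_L'||F_1|\le K+C\delta N_+\le K+C\delta\,\delta_R\log T .
\]
Altogether,
\[
 C\beta_0\sqrt T\,\|Z(T)\|_\infty
 \ge\Big((c-C\delta)\delta_R-\frac K{\beta_0}\Big)\log T-K .
\]
Since $\delta\le\eps$ is small, the coefficient of $\log T$ is positive
for large $\beta_0$. This proves the lower bound in \eqref{eq:log}, and
with it Theorem~\ref{thm:L1}.\qed

\begin{thebibliography}{99}

\bibitem{Ar}
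D.~G.~Aronson,
Non-negative solutions of linear parabolic equations,
\emph{Ann. Scuola Norm. Sup. Pisa} \textbf{22} (1968), 607--694.

\bibitem{Chen}
L.~Chen,
Time-decay rates toward a rarefaction--contact--shock composite wave for
the one-dimensional Navier--Stokes--Fourier equations,
arXiv:2611.23912 (2026).

\bibitem{CW}
L.~Chen and Y.~Wang,
Time-decay rates toward viscous shock waves for the one-dimensional
compressible Navier--Stokes--Fourier system,
arXiv:2611.22836 (2026).

\bibitem{Ev}
L.~C.~Evans,
Adjoint and compensated compactness methods for Hamilton--Jacobi PDE,
\emph{Arch. Ration. Mech. Anal.} \textbf{197} (2010), 1053--1088.

\bibitem{HHLX}
M.~He, F.~Huang, L.~Liu, and L.~Xu,
Time-decay rates toward rarefaction waves for the one-dimensional
isentropic compressible Navier--Stokes equations,
arXiv:2611.01956 (2026).

\bibitem{HHLX2}
M.~He, F.~Huang, L.~Liu, and L.~Xu,
Asymptotic stability and $L^p$ time-decay rates of rarefaction waves for
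systems of viscous conservation laws,
arXiv:2611.03732 (2026).

\bibitem{KVW}
M.-J.~Kang, A.~F.~Vasseur, and Y.~Wang,
Time-asymptotic stability of generic Riemann solutions for compressible
Navier--Stokes--Fourier equations,
\emph{Arch. Ration. Mech. Anal.} \textbf{249} (2025), Paper No.~42.
arXiv:2306.05604.

\bibitem{LSU}
O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, and N.~N.~Ural'tseva,
\emph{Linear and Quasilinear Equations of Parabolic Type},
Amer. Math. Soc., Providence, 1968.

\bibitem{LL}
J.~Li and Z.~Liu,
Stability and optimal decay of viscous contact waves under large
perturbations,
arXiv:2611.11528 (2026).

\bibitem{LWX}
L.~Liu, S.~Wang, and L.~Xu,
Optimal decay rates to the contact wave for 1-D compressible
Navier--Stokes equations,
\emph{J. Math. Pures Appl.} \textbf{214} (2026), Paper No.~103948.

\bibitem{Liu}
T.-P.~Liu,
Pointwise convergence to shock waves for viscous conservation laws,
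\emph{Comm. Pure Appl. Math.} \textbf{50} (1997), 1113--1182.

\bibitem{LY}
T.-P.~Liu and S.-H.~Yu,
Viscous rarefaction waves,
\emph{Bull. Inst. Math. Acad. Sin. (N.S.)} \textbf{5} (2010), 123--179.

\bibitem{MP}
A.~Majda and R.~L.~Pego,
Stable viscosity matrices for systems of conservation laws,
\emph{J. Differential Equations} \textbf{56} (1985), 229--262.

\bibitem{MZ}
C.~Mascia and K.~Zumbrun,
Stability of small-amplitude shock profiles of symmetric
hyperbolic-parabolic systems,
\emph{Comm. Pure Appl. Math.} \textbf{57} (2004), 841--876.

\bibitem{Ol}
O.~A.~Oleinik,
Discontinuous solutions of non-linear differential equations,
\emph{Uspekhi Mat. Nauk} \textbf{12} (1957), no.~3, 3--73.

\bibitem{Pego}
R.~L.~Pego,
Stable viscosities and shock profiles for conservation laws,
\emph{Trans. Amer. Math. Soc.} \textbf{282} (1984), 749--763.

\bibitem{SK}
Y.~Shizuta and S.~Kawashima,
Systems of equations of hyperbolic-parabolic type with applications to
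the discrete Boltzmann equation,
\emph{Hokkaido Math. J.} \textbf{14} (1985), 249--275.

\bibitem{SZ}
A.~Szepessy and K.~Zumbrun,
Stability of rarefaction waves in viscous media,
\emph{Arch. Ration. Mech. Anal.} \textbf{133} (1996), 249--298.

\end{thebibliography}
\end{document}
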